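\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}
\newcommand{\E}{\mathbb{E}}

\numberwithin{equation}{section}

\title{\normalsize\bfseries A SHORT PROOF OF THE VARIANCE ASYMPTOTIC\\ FOR NODAL INTERSECTIONS AGAINST A SURFACE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maffucci determined the asymptotic variance of the length of the curve in which the nodal set of a three-dimensional arithmetic random wave meets a fixed surface of nonvanishing curvature. We give a short proof of this theorem, with the same hypotheses and the same error term.

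Up to a bounded boundary term, the length is the integral of a square integrable function of the wave and its first two derivatives. One Gaussian correlation inequality then reduces the problem to the variance of a quadratic form. The argument needs neither the two-point Kac-Rice formula nor a singular set.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Nodal intersections for Laplace eigenfunctions}
One way to study the zeros of a Laplace eigenfunction is to intersect them with a fixed submanifold. On the torus $\mathbb{T}^3=\mathbb{R}^3/\mathbb{Z}^3$, write $e_k(x):=e^{2\pi i\langle k,x\rangle}$ for $k\in\mathbb{Z}^3$. The eigenspace with eigenvalue $4\pi^2m$ is spanned by the $e_\mu$ with $\mu$ in
\begin{equation*}
\mathcal{E}:=\{\mu\in\mathbb{Z}^3:|\mu|^2=m\},
\end{equation*}
and has dimension $N:=|\mathcal{E}|$. Bourgain and Rudnick \cite{BR} showed that, for large $m$, the zero set of any such eigenfunction meets a given real-analytic surface of nonvanishing curvature in a set of length $O(\sqrt m)$. This paper concerns the fluctuations of that length for a random eigenfunction.

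\subsection{Arithmetic random waves}
The \emph{arithmetic random wave} is the real Gaussian field
\begin{equation*}
F(x)=\frac{1}{\sqrt N}\sum_{\mu\in\mathcal{E}}a_\mu e_\mu(x),\qquad x\in\mathbb{T}^3.
\end{equation*}
Here the $a_\mu$ are standard complex Gaussians with $a_{-\mu}=\overline{a_\mu}$, and those belonging to different pairs $\{\mu,-\mu\}$ are independent.

\begin{defin}
\label{def}
Let $\Sigma\subset\mathbb{T}^3$ be a smooth compact surface, with or without boundary, and let $A$ be its area. The \textbf{nodal intersection length} $\mathcal{L}$ is the one-dimensional Hausdorff measure of $\{\sigma\in\Sigma:F(\sigma)=0\}$.
\end{defin}

We write $n(\sigma)$ for a unit normal to $\Sigma$. Its sign will not matter, so $\Sigma$ need not be orientable. We also set
\begin{equation*}
M:=4\pi^2m/3,\qquad \hat\mu:=\mu/\sqrt m,\qquad \|X\|:=(\E|X|^2)^{1/2}.
\end{equation*}
Throughout, $m$ is large and $m\not\equiv0,4,7\pmod 8$. Implied constants may depend on $\Sigma$ and on $\epsilon>0$, which is arbitrarily small and may change from line to line.

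\subsection{Prior work}
Rudnick-Wigman \cite{RW} and Rudnick-Wigman-Yesha \cite{RWY} studied nodal intersections of arithmetic random waves against curves. Surfaces were treated by Maffucci \cite{Maf}, who proved Theorem \ref{varthm} below. His proof, building on \cite{KKW,RW}, derives a Kac-Rice formula for $\E[\mathcal{L}^2]$ and expands the two-point correlation function. The expansion fails where the covariance of $F$ is close to $\pm1$. Hence $\Sigma\times\Sigma$ is cut into cells of wavelength size, and the `singular' cells are estimated separately.

Maffucci-Rossi \cite{MR} found the Wiener chaos expansion of $\mathcal{L}$ and proved a central limit theorem. They showed that the second chaos dominates for generic surfaces by comparing its variance with the asymptotic of \cite{Maf}, which is thus an input to their work. On general manifolds, Stecconi-Todino bounded the individual chaoses of the nodal volume \cite{ST1}, and combined their expansion with the Kac-Rice formula to bound the variance \cite{ST2}.

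Our starting point is a deterministic formula for nodal volumes due to Angst-Poly \cite[Proposition 5]{AP}, extended to Riemannian manifolds, with or without boundary, by Jubin \cite{Jub}. Angst and Poly used such formulas to study absolute continuity and finiteness of moments. The point of the present paper is that the formula also controls all the higher chaoses at once, accurately enough for the variance asymptotic.

\subsection{Statement of main results}
\begin{thm}[{Maffucci \cite[Theorem 1.3]{Maf}}]
\label{varthm}
Suppose that the Gauss-Kronecker curvature of the surface in Definition \ref{def} vanishes nowhere, and put
\begin{equation*}
\mathcal{I}:=\iint_{\Sigma^2}\langle n(\sigma),n(\sigma')\rangle^2\,d\sigma\,d\sigma'.
\end{equation*}
Then, as $m\to\infty$ with $m\not\equiv0,4,7\pmod 8$,
\begin{equation}
\label{var}
\Var(\mathcal{L})=\frac{\pi^2}{60}\frac mN\left[3\mathcal{I}-A^2+O\left(m^{-1/28+o(1)}\right)\right].
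\end{equation}
\end{thm}

We deduce the theorem from the following approximation, in which $\nabla_\Sigma$ is the gradient along the surface.

\begin{prop}
\label{approx}
Let $\Sigma$ be as in Theorem \ref{varthm}, and define
\begin{equation*}
\mathcal{Q}:=\int_\Sigma\left(\frac{|\nabla_\Sigma F|^2}{M}-2F^2\right)d\sigma.
\end{equation*}
Then
\begin{equation*}
\Big\|\mathcal{L}-\E[\mathcal{L}]-\frac{\sqrt M}{8}\mathcal{Q}\Big\|\ll m^{1/6+\epsilon}.
\end{equation*}
\end{prop}

Apart from textbook facts we quote two classical results, both also quoted in \cite{Maf}. The first follows from the work of Gauss and Siegel (see \cite[section 1]{BSR}):
\begin{equation}
\label{siegel}
m^{1/2-\epsilon}\ll N\ll m^{1/2+\epsilon}.
\end{equation}
The second is the equidistribution of lattice points on spheres \cite{Iwa,Duk,DSP,GF} (see \cite[Lemma 8]{PSB}): for each fixed polynomial $p$ on $\mathbb{R}^3$,
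\begin{equation}
\label{equi}
\frac1N\sum_{\mu\in\mathcal{E}}p(\hat\mu)=\int_{\mathcal{S}^2}p(z)\frac{dz}{4\pi}+O_p\left(m^{-1/28+\epsilon}\right).
\end{equation}
We need \eqref{equi} only in degree at most four. Remark \ref{necessary} explains why this input cannot be avoided.

\subsection{Outline of the proof and plan of the paper}
The usual integrand for the nodal length, $\delta_0(F)|\nabla_\Sigma F|$, is not square integrable. In section \ref{secformula} the divergence theorem replaces it by one whose only unbounded singularity is $1/|Z|$, where $Z=(F,\nabla_\Sigma F/\sqrt M)$. As $Z$ is a standard Gaussian vector in \emph{three} dimensions, $1/|Z|$ is square integrable. The terms of degree at most two in the Hermite expansion of the new integrand produce $\E[\mathcal{L}]$ and $\mathcal{Q}$.

In section \ref{secapprox} the covariance of the remaining terms is bounded by the fourth power of a correlation. This bound holds at \emph{every} pair of points, including the diagonal, and it leads to Proposition \ref{approx}. The lattice point sums that arise are estimated in section \ref{seclp}. The divisor bound suffices for this, so the results on spherical caps and Riesz energies used in \cite{Maf} are not needed. In section \ref{secvar} we compute the variance of $\mathcal{Q}$ and prove Theorem \ref{varthm}. Appendix \ref{appa} contains the proofs of two auxiliary lemmas of a standard kind.

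\section{An integral formula for the nodal intersection length}
\label{secformula}
\subsection{Background}
At a point $\sigma\in\Sigma$, in an orthonormal basis of the tangent plane, define
\begin{equation*}
\xi:=F,\qquad \eta:=\frac{\nabla_\Sigma F}{\sqrt M},\qquad Z:=(\xi,\eta),\qquad W:=\frac{\nabla_\Sigma^2F}{M}+\xi I_2,
\end{equation*}
where $\nabla^2_\Sigma$ is the Riemannian Hessian. Thus
\begin{equation}
\label{deriv}
\nabla_\Sigma\xi=\sqrt M\,\eta,\qquad\nabla_\Sigma\eta=\sqrt M\,(W-\xi I_2).
\end{equation}

\begin{lemma}
\label{indep}
At each $\sigma$, the vector $Z$ is standard Gaussian in $\mathbb{R}^3$. The matrix $W$ is independent of $Z$, and $\|W_{ij}\|\ll1$.
\end{lemma}
\begin{proof}
The set $\mathcal{E}$ is invariant under permutations and sign changes of the coordinates. Hence, at a given point, derivatives of $F$ of even order are uncorrelated with those of odd order, and
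\begin{equation*}
\E[F^2]=1,\qquad\E[\partial_iF\,\partial_jF]=-\E[F\,\partial_i\partial_jF]=M\delta_{ij}.
\end{equation*}
These identities persist in any orthonormal basis of $\mathbb{R}^3$, and we choose one whose third vector is $n(\sigma)$. Then $\eta_i=\partial_iF/\sqrt M$ for $i=1,2$, and
\begin{equation*}
W_{ij}=\frac{\partial_i\partial_jF+b_{ij}\,\partial_3F}{M}+\delta_{ij}F,
\end{equation*}
where $b_{ij}\ll1$ is the second fundamental form. So $W_{ij}$ has bounded variance and is uncorrelated with $F$, $\partial_1F$ and $\partial_2F$. All these variables are jointly Gaussian, and the lemma follows.
\end{proof}

Write $(t,v):=Z/|Z|$, so that $t=\xi/|Z|$ and $v=\eta/|Z|$, and set
\begin{equation*}
G:=\frac{\sgn\xi}{|Z|}\,(I_2-vv^T),\qquad q:=|\eta|^2-2\xi^2.
\end{equation*}
Note that $\mathcal{Q}=\int_\Sigma q\,d\sigma$ and $\E[q]=0$. We denote by $\nu$ the outward unit conormal of $\partial\Sigma$.

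\subsection{The divergence theorem}
\begin{lemma}[cf. \cite{AP,Jub}]
\label{closed}
Almost surely,
\begin{equation*}
\mathcal{L}=\sqrt M\int_\Sigma\Big(|t|-\frac12\tr(WG)\Big)d\sigma+\frac12\int_{\partial\Sigma}\sgn(\xi)\langle v,\nu\rangle.
\end{equation*}
\end{lemma}
\begin{proof}
For each $\sigma$, the linear form $F\mapsto F(\sigma)$ on the real eigenspace is non-zero. By parametric transversality \cite[chapter 2, \S3]{GP}, almost surely $0$ is a regular value of both $F|_\Sigma$ and $F|_{\partial\Sigma}$. Then $v$ is a smooth tangent field on $\Sigma$. Along the nodal curve it is the unit normal pointing into $\{F>0\}$. Apply the divergence theorem to the two surfaces with corners $\Sigma\cap\{\pm F\geq0\}$ and subtract:
\begin{equation*}
\int_\Sigma\sgn(\xi)\dv v\,d\sigma=-2\mathcal{L}+\int_{\partial\Sigma}\sgn(\xi)\langle v,\nu\rangle.
\end{equation*}
By \eqref{deriv} we have $\nabla_\Sigma|Z|=\sqrt M\,Wv$, and therefore
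\begin{equation*}
\dv v=\sqrt M\,\frac{\tr W-2\xi-\langle Wv,v\rangle}{|Z|}.
\end{equation*}
Thus $\sgn(\xi)\dv v=\sqrt M(\tr(WG)-2|t|)$, as required.
\end{proof}

\subsection{The terms of low degree}
\begin{defin}
Let $\mathcal{G}$ be a finite-dimensional real space of centred, jointly Gaussian random variables. A square integrable function of these variables has \emph{rank at least $d$ over $\mathcal{G}$} if it is orthogonal to every polynomial in them of degree less than $d$. For $x\in\mathbb{T}^3$, let $\mathcal{G}_x$ be the real span of the $\partial^\alpha F(x)$ with $|\alpha|\leq2$.
\end{defin}

\begin{lemma}
\label{rank}
Define $\Psi=\Psi(\sigma)$ by
\begin{equation}
\label{psi}
|t|-\frac12\tr(WG)=\frac12-\frac{q}{16}-\frac3{16}\,\xi\tr W+\Psi.
\end{equation}
Then $\|\Psi(\sigma)\|\ll1$, and $\Psi(\sigma)$ has rank at least $4$ over $\mathcal{G}_\sigma$.
\end{lemma}
\begin{proof}
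The bound follows from Lemma \ref{indep} and $\E[|Z|^{-2}]=1$.

The point $(t,v)$ is uniform on $\mathcal{S}^2$ and independent of $|Z|$, and $\E[|Z|^2]=3$. In particular $t$ is uniform on $[-1,1]$. As $|v|^2=1-t^2$, we get
\begin{equation*}
\E[|t|]=\tfrac12,\qquad\E[|t|^3]=\tfrac14,\qquad\E[|t|\,vv^T]=\tfrac18I_2.
\end{equation*}

Since $|t|$ is even in each coordinate of $Z$, its Hermite expansion up to degree three involves only $1$, $\xi^2-1$ and the $\eta_i^2-1$. The last three have variance $2$, and
\begin{equation*}
\E[|t|(\xi^2-1)]=\tfrac34-\tfrac12=\tfrac14,\qquad\E[|t|(\eta_i^2-1)]=\tfrac38-\tfrac12=-\tfrac18.
\end{equation*}
Hence $g:=|t|-\frac12+\frac q{16}$ is orthogonal to all polynomials in $Z$ of degree at most three.

Since $G$ is odd in $\xi$ and unchanged by $\eta\mapsto-\eta$, its expansion up to degree two involves only $\xi$, with coefficient
\begin{equation*}
\E[\xi G]=\E[|t|(I_2-vv^T)]=\tfrac38I_2.
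\end{equation*}
Hence $\tilde G:=G-\frac38\xi I_2$ is orthogonal to all polynomials in $Z$ of degree at most two.

Now $\Psi=g-\frac12\tr(W\tilde G)$. Complete $Z$ to an orthonormal basis $(Z,Z')$ of $\mathcal{G}_\sigma$. By Lemma \ref{indep} the entries of $W$ are linear forms in $Z'$. So every term in the Hermite expansion of $\Psi$ in $(Z,Z')$ has degree at least four.
\end{proof}

By \eqref{deriv}, $\dv(\xi\eta)=\sqrt M(q+\xi\tr W)$, so that
\begin{equation*}
\sqrt M\int_\Sigma\xi\tr W\,d\sigma=-\sqrt M\,\mathcal{Q}+\int_{\partial\Sigma}\xi\langle\eta,\nu\rangle.
\end{equation*}
Inserting \eqref{psi} into Lemma \ref{closed} therefore gives the exact formula
\begin{equation}
\label{exact}
\mathcal{L}=\frac{\sqrt M}{2}A+\frac{\sqrt M}{8}\mathcal{Q}+\sqrt M\int_\Sigma\Psi\,d\sigma+\mathcal{B},
\end{equation}
where
\begin{equation*}
\mathcal{B}:=\int_{\partial\Sigma}\Big\langle\frac12\sgn(\xi)v-\frac3{16}\xi\eta,\ \nu\Big\rangle.
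\end{equation*}
The integrand of $\mathcal{B}$ is odd in $\xi$ and has bounded variance, so $\E[\mathcal{B}]=0$ and $\|\mathcal{B}\|\ll1$. The last three terms of \eqref{exact} are thus centred, and
\begin{equation}
\label{mean}
\E[\mathcal{L}]=\frac{\sqrt M}{2}A.
\end{equation}

\section{Approximation by a quadratic form: proof of Proposition \ref{approx}}
\label{secapprox}
\subsection{Statement of auxiliary lemmas}
The first lemma is the correlation inequality of Gebelein \cite{Geb}, in the form given by Arcones \cite[Lemma 1]{Arc}.

\begin{lemma}
\label{gebelein}
Let $\Psi,\Psi'$ have rank at least $4$ over $\mathcal{G}_x,\mathcal{G}_y$ respectively. Then
\begin{equation*}
|\E[\Psi\Psi']|\leq\rho(x,y)^4\,\|\Psi\|\,\|\Psi'\|,
\end{equation*}
where $\rho(x,y)$ is the maximum of $\E[XX']$ over $X\in\mathcal{G}_x$ and $X'\in\mathcal{G}_y$ of variance one.
\end{lemma}

The second is a stationary phase bound in which the amplitude need not vanish on $\partial\Sigma$.

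\begin{lemma}
\label{osc}
Let $\Sigma$ be as in Theorem \ref{varthm}. For $w\in C^1(\Sigma)$ and $k\in\mathbb{Z}^3$,
\begin{equation*}
\int_\Sigma w\,e_k\,d\sigma\ll\|w\|_{C^1}\frac{\log(2+|k|)}{1+|k|}.
\end{equation*}
\end{lemma}

Both are proved in appendix \ref{appa}. The third lemma is proved in section \ref{seclp}.

\begin{lemma}
\label{sums}
Each of the sums
\begin{equation*}
S_2:=\frac1{N^2}\sum_{\substack{\mu,\mu'\in\mathcal{E}\\\mu\neq\mu'}}\frac1{1+|\mu-\mu'|^2},
\qquad
S_4:=\frac1{N^4}\sum_{\mathcal{E}^4}\frac1{1+|\mu_1-\mu_2+\mu_3-\mu_4|^2}
\end{equation*}
is $O(m^{-2/3+\epsilon})$.
\end{lemma}

\subsection{The proof of Proposition \ref{approx}}
By \eqref{exact}, \eqref{mean} and $\|\mathcal{B}\|\ll1$, it suffices to show that
\begin{equation}
\label{goal}
\Big\|\int_\Sigma\Psi\,d\sigma\Big\|^2\ll m^{-2/3+\epsilon}.
\end{equation}

We first bound $\rho$. Let $\mathcal{P}$ be the space of restrictions to $\mathcal{S}^2$ of complex polynomials of degree at most two, and fix a basis of $\mathcal{P}$ consisting of monomials. Every $X\in\mathcal{G}_x$ has the form $N^{-1/2}\sum_\mu a_\mu p(\hat\mu)e_\mu(x)$ with $p\in\mathcal{P}$. If $X'\in\mathcal{G}_y$ corresponds in the same way to $p'$, then
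\begin{equation*}
\|X\|^2=\frac1N\sum_{\mu\in\mathcal{E}}|p(\hat\mu)|^2,
\qquad
\E[XX']=\frac1N\sum_{\mu\in\mathcal{E}}p(\hat\mu)\overline{p'(\hat\mu)}\,e_\mu(x-y).
\end{equation*}
By \eqref{equi}, the first expression converges, as a Hermitian form on $\mathcal{P}$, to the positive definite form $\frac1{4\pi}\int_{\mathcal{S}^2}|p|^2$. For large $m$, the condition $\|X\|=\|X'\|=1$ therefore forces the coefficients of $p$ and $p'$ to be $O(1)$. Consequently
\begin{equation}
\label{rho}
\rho(x,y)\ll\sum_{|\alpha|\leq4}|r_\alpha(x-y)|,\qquad r_\alpha:=\frac1N\sum_{\mu\in\mathcal{E}}\hat\mu^\alpha e_\mu.
\end{equation}

Lemmas \ref{rank} and \ref{gebelein} together with \eqref{rho} give
\begin{align*}
\Big\|\int_\Sigma\Psi\,d\sigma\Big\|^2
&=\iint_{\Sigma^2}\E[\Psi(\sigma)\Psi(\sigma')]\,d\sigma\,d\sigma'
\ll\sum_{|\alpha|\leq4}\iint_{\Sigma^2}|r_\alpha(\sigma-\sigma')|^4\,d\sigma\,d\sigma'
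\\&\ll\frac1{N^4}\sum_{\mathcal{E}^4}\Big|\int_\Sigma e_{\mu_1-\mu_2+\mu_3-\mu_4}\,d\sigma\Big|^2.
\end{align*}
In the last step we expanded the fourth power and used $|\hat\mu^\alpha|\leq1$. By Lemma \ref{osc} the right side is $O(m^\epsilon S_4)$, and Lemma \ref{sums} yields \eqref{goal}.\qed

\section{Lattice points on spheres: proof of Lemma \ref{sums}}
\label{seclp}
The following is a case of a well-known bound for lattice points on plane sections of a sphere (cf. \cite[(2.6)]{BR}).

\begin{lemma}
\label{pairs}
Uniformly in $k\in\mathbb{Z}^3\setminus\{0\}$, there are $O(m^\epsilon)$ pairs $(\mu,\mu')\in\mathcal{E}^2$ with $\mu-\mu'=k$.
\end{lemma}
\begin{proof}
We may assume that $|k|^2\leq4m$ and, after permuting coordinates, that $d:=k_1^2+k_2^2>0$. The vector $y=\mu+\mu'$ satisfies $\langle y,k\rangle=0$ and $|y|^2=4m-|k|^2$. With $x:=k_1y_2-k_2y_1$, the identity $x^2+(k_1y_1+k_2y_2)^2=d(y_1^2+y_2^2)$ becomes
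\begin{equation*}
x^2+|k|^2y_3^2=s,\qquad s:=d(4m-|k|^2)\leq16m^2.
\end{equation*}
Since $d>0$, the integers $x,y_3$ determine $y$, and hence the pair. If $s=0$ there is at most one pair. Otherwise $x+i|k|y_3$ is an integer of norm $s$ in the imaginary quadratic field $\mathbb{Q}(i|k|)$. The number of ideals of norm $s$ is at most the number of divisors of $s$, which is $O(m^\epsilon)$, and each ideal has at most six generators.
\end{proof}

\begin{proof}[Proof of Lemma \ref{sums}]
We split the sums by the size of the frequency, as in \cite[Lemma 6.2]{RW} and \cite[section 4]{Maf}; two ranges are enough here. Let $p_2$ be the probability distribution of $\mu-\mu'$, where $\mu,\mu'$ are independent and uniform in $\mathcal{E}$, and let $p_4:=p_2*p_2$. Then $p_2(0)=1/N$. By Lemma \ref{pairs} and \eqref{siegel}, $p_2(k)\ll m^{-1+\epsilon}$ for $k\neq0$. By Cauchy-Schwarz, for every $k$,
\begin{equation*}
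p_4(k)\leq\sum_{l}p_2(l)^2\leq\frac1{N^2}+\max_{l\neq0}p_2(l)\ll m^{-1+\epsilon}.
\end{equation*}
Now $S_j=\sum_kp_j(k)/(1+|k|^2)$, with $k=0$ omitted when $j=2$. As $p_j$ has total mass one, for any $K\geq1$ we have
\begin{equation*}
S_j\ll m^{-1+\epsilon}\sum_{|k|\leq K}\frac1{1+|k|^2}+\frac1{K^2}\ll m^{-1+\epsilon}K+\frac1{K^2}.
\end{equation*}
Take $K=m^{1/3}$.
\end{proof}

\section{Variance of the quadratic form: proof of Theorem \ref{varthm}}
\label{secvar}
Substituting the Fourier series of $F$ into $\mathcal{Q}$ gives
\begin{equation*}
\mathcal{Q}=\frac1N\sum_{\mu,\mu'\in\mathcal{E}}c_{\mu,\mu'}\,a_\mu\overline{a_{\mu'}},
\end{equation*}
where
\begin{equation*}
c_{\mu,\mu'}:=\int_\Sigma\Big(3\langle\hat\mu,\hat\mu'\rangle-3\langle\hat\mu,n\rangle\langle\hat\mu',n\rangle-2\Big)e_{\mu-\mu'}\,d\sigma.
\end{equation*}
We have $\E[\mathcal{Q}]=0$ and $c_{-\mu',-\mu}=c_{\mu,\mu'}$. The two pairings in Wick's formula for the variance thus contribute equally, and
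\begin{equation*}
\|\mathcal{Q}\|^2=\frac2{N^2}\sum_{\mu,\mu'\in\mathcal{E}}|c_{\mu,\mu'}|^2.
\end{equation*}
The amplitudes in $c_{\mu,\mu'}$ are bounded in $C^1(\Sigma)$. By Lemma \ref{osc}, the terms with $\mu\neq\mu'$ contribute $O(m^\epsilon S_2)$. On the diagonal, $c_{\mu,\mu}=c(\hat\mu)$ for the fixed polynomial
\begin{equation*}
c(z):=\int_\Sigma\big(1-3\langle z,n(\sigma)\rangle^2\big)d\sigma.
\end{equation*}
Hence, by Lemma \ref{sums},
\begin{equation*}
\Big\|\frac{\sqrt M}{8}\mathcal{Q}\Big\|^2=\frac{\pi^2}{24}\frac mN\cdot\frac1N\sum_{\mu\in\mathcal{E}}c(\hat\mu)^2+O\left(m^{1/3+\epsilon}\right).
\end{equation*}
In particular $\|\sqrt M\mathcal{Q}\|\ll m^{1/4+\epsilon}$, by \eqref{siegel}. Proposition \ref{approx} and Cauchy-Schwarz show that $\Var(\mathcal{L})$ differs from the left side by $O(m^{1/4+1/6+\epsilon})$. Using \eqref{siegel} once more,
\begin{equation}
\label{discrete}
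\Var(\mathcal{L})=\frac{\pi^2}{24}\frac mN\bigg[\frac1N\sum_{\mu\in\mathcal{E}}c(\hat\mu)^2+O\left(m^{-1/12+\epsilon}\right)\bigg].
\end{equation}

It remains to apply \eqref{equi} to $c^2$. The averages of $z_1^2$, $z_1^4$ and $z_1^2z_2^2$ over $\mathcal{S}^2$ are $1/3$, $1/5$ and $1/15$. For unit vectors $n,n'$, the average of $\langle z,n\rangle^2\langle z,n'\rangle^2$ is therefore $(1+2\langle n,n'\rangle^2)/15$. It follows that
\begin{equation*}
\int_{\mathcal{S}^2}c(z)^2\frac{dz}{4\pi}=A^2-2A^2+\frac9{15}(A^2+2\mathcal{I})=\frac25(3\mathcal{I}-A^2).
\end{equation*}
Since $\frac1{24}\cdot\frac25=\frac1{60}$ and $\frac1{12}>\frac1{28}$, combining \eqref{discrete} with \eqref{equi} gives \eqref{var}.\qed

\begin{rem}
\label{necessary}
The proof of \eqref{discrete} uses equidistribution without a rate. If $\Sigma$ is a small spherical cap with vertical axis, then $c$ is a non-zero multiple of $1-3z_3^2$ on $\mathcal{S}^2$. By \eqref{discrete}, Theorem \ref{varthm} for this surface is equivalent to \eqref{equi} for $p=z_3^4$. By the symmetries of $\mathcal{E}$, this is in turn equivalent to \eqref{equi} in all degrees up to four. So any proof of the theorem must supply the rate that we have quoted.
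\end{rem}

\appendix

\section{Proofs of auxiliary results}
\label{appa}

\begin{proof}[Proof of Lemma \ref{gebelein}]
By stationarity, $\mathcal{G}_x$ and $\mathcal{G}_y$ have the same dimension. The singular value decomposition provides orthonormal bases $(X_j)$ and $(X'_j)$ of these spaces with $\E[X_iX'_j]=\rho_j\delta_{ij}$ and $0\leq\rho_j\leq\rho(x,y)$. The pairs $(X_j,X'_j)$ are independent, so the orthonormal multivariate Hermite polynomials satisfy
\begin{equation*}
\E[H_\alpha(X)H_\beta(X')]=\delta_{\alpha\beta}\prod_j\rho_j^{\alpha_j}.
\end{equation*}
Expand $\Psi$ and $\Psi'$ in these polynomials. Only indices with $|\alpha|\geq4$ occur, and for them the product is at most $\rho(x,y)^4$, because $\rho(x,y)\leq1$. Cauchy-Schwarz finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{osc}]
Assume that $k\neq0$ and $\|w\|_{C^1}\leq1$. Put $\lambda:=2\pi|k|$, and let $u(\sigma)$ be the projection of $k/|k|$ onto the tangent plane at $\sigma$. Then $\nabla_\Sigma e_k=i\lambda e_ku$, and $u$ is bounded in $C^1$ uniformly in $k$. The function $h:=(1+\lambda|u|^2)^{-1}$ satisfies
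\begin{equation*}
\lambda|u|^2h=1-h,\qquad\langle\nabla_\Sigma h,u\rangle\ll\lambda|u|^2h^2\leq h.
\end{equation*}
Hence $\dv(whe_ku)=iwe_k+O(h)$, and the divergence theorem gives
\begin{equation}
\label{parts}
\int_\Sigma w\,e_k\,d\sigma\ll\int_\Sigma h\,d\sigma+\int_{\partial\Sigma}h|u|.
\end{equation}

As the curvature does not vanish, $\Sigma$ is covered by finitely many coordinate discs or half-discs on which the Gauss map $n$ is bi-Lipschitz onto its image. If $|u(\sigma)|\leq\delta$, then $n(\sigma)$ lies within $2\delta$ of $\pm k/|k|$. In each chart, the set $\{|u|\leq\delta\}$ is therefore contained in two discs of radius $O(\delta)$. So it has area $O(\delta^2)$ and meets $\partial\Sigma$ in a set of length $O(\delta)$.

Cover $\Sigma$ by the set $\{|u|\leq\lambda^{-1/2}\}$ and $O(\log\lambda)$ sets $\{\delta/2<|u|\leq\delta\}$. On each of them $h\ll1/(\lambda\delta^2)$ and $h|u|\ll1/(\lambda\delta)$, where $\delta=\lambda^{-1/2}$ for the first set. Each set thus contributes $O(1/\lambda)$ to the right side of \eqref{parts}.
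\end{proof}

\end{document}
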